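\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Og}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diff}{\mathfrak{d}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\title{Wild Kummer constructions and counterexamples\\ to the monodromy property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
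We prove that the monodromy property of Halle and Nicaise fails for tamely ramified projective Calabi--Yau varieties in every positive residue characteristic. Over a $2$-adic field, we construct a simply connected Calabi--Yau threefold of Kummer type whose $\ell$-adic cohomology is unramified, but whose motivic zeta function cannot be written without a non-integral pole. For every odd prime $p$, we construct simply connected examples over $p$-adic fields with unipotent monodromy. If fundamental groups are allowed, counterexamples exist over every complete discretely valued field with algebraically closed residue field of positive characteristic, and every rational number occurs as a pole for some variety with trivial monodromy.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $K$ is a complete discretely valued field with valuation ring $\Og_K$, uniformizer $\pi$, normalized valuation $v_K$, and algebraically closed residue field $k$ of characteristic $p>0$. We fix a prime $\ell\neq p$. For $d$ prime to $p$, we write $K(d)$ for the extension of $K$ of degree $d$. Let $X$ be a smooth, proper, geometrically connected $K$-variety with a \emph{gauge form} $\omega$, that is, a nowhere vanishing form of top degree. Its \emph{motivic zeta function} is
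$$Z_{X,\omega}(T)=\sum_{p\nmid d}\Big(\sum_{C}\,[C]\,\LL^{-\ord_C\omega}\Big)T^d\ \in\ \mathcal{M}_k[\![T]\!].$$
Here $C$ runs through the components of the special fibre of a weak N\'eron model of $X_{K(d)}$, and $\mathcal{M}_k$ is the Grothendieck ring of $k$-varieties with the class $\LL$ of the affine line inverted (\cite{LS}, \cite{HN1}).

Suppose that $X$ is \emph{tamely ramified}, in the sense that wild inertia acts trivially on $H^*(X):=H^*_{\text{\'et}}(X_{\overline K},\Q_\ell)$. Then $X$ has the \emph{monodromy property} if there is a finite set $\mathcal S\subset\Q$ such that
\begin{equation}\label{rational}
Z_{X,\omega}(T)\in\mathcal{M}_k\Big[T,\frac{1}{1-\LL^aT^b}\Big]_{(a,b)\in\Z\times\Z_{>0},\ a/b\in\mathcal S}
\end{equation}
and such that, for each $s\in\mathcal S$, a topological generator of tame inertia has an eigenvalue on $H^*(X)$ whose order equals the order of $s$ in $\Q/\Z$. Halle and Nicaise introduced this global analogue of the monodromy conjecture in \cite{HN1}, Definition 2.6. They stated it in residue characteristic zero, and proved it for tamely ramified Abelian varieties in all characteristics.

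In residue characteristic zero, the largest pole of the zeta function always gives a monodromy eigenvalue (\cite{HN2}, Theorem 3.3.3). There the full property is known for varieties with equivariant Kulikov models \cite{HN2}, and for certain further K3 surfaces \cite{J}. Overkamp \cite{O} constructed Kulikov models of Kummer surfaces in every residue characteristic other than $2$, and proved the monodromy property for Kummer surfaces in equal characteristic zero.

These results raise the question of whether the monodromy property holds for tamely ramified Calabi--Yau varieties over $p$-adic fields, as it does for Abelian varieties. We shall show that the answer is negative for every $p$, and that it is already the largest pole which fails. By a \emph{Calabi--Yau variety} we mean a smooth, projective, geometrically simply connected variety $X$ with trivial canonical bundle such that $H^0(X,\Omega^i)=0$ for $0<i<\dim X$. We call $s\in\Q$ an \emph{unavoidable pole} of $Z_{X,\omega}$ if $s$ lies in every set $\mathcal S$ for which (\ref{rational}) holds. With this terminology we do not need to know whether $Z_{X,\omega}$ is rational.

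\begin{theorem}[Theorem \ref{threefold}]\label{main1}
Suppose that $K$ has mixed characteristic $(0,2)$ and contains $\sqrt{-1}$. Put $e=v_K(2)$. There is a Calabi--Yau threefold $X$ over $K$, with a gauge form $\omega$, such that $\Gal(\overline K/K)$ acts trivially on $H^*(X)$ and $e/3$ is an unavoidable pole of $Z_{X,\omega}$. If $3\nmid e$, then $X$ does not have the monodromy property.
\end{theorem}

\begin{theorem}[Theorem \ref{odd}]\label{main2}
Let $p$ be odd and let $m\geq3$ be prime to $p$. Over every sufficiently large finite extension $K$ of $W(k)[1/p]$, there is a Calabi--Yau variety $X$ of dimension $pm$, with a gauge form $\omega$, such that $\Gal(\overline K/K)$ acts unipotently on $H^*(X)$ and $p-1-1/m$ is an unavoidable pole of $Z_{X,\omega}$. In particular, $X$ does not have the monodromy property.
\end{theorem}

\begin{theorem}[Theorem \ref{any} and Corollary \ref{every}]\label{main3}
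Over every field $K$ as above, of mixed or equal characteristic, there is a tamely ramified smooth projective variety with trivial canonical bundle which does not have the monodromy property. If $1+x+\dots+x^{p-1}$ has a root in $K$, then every rational number is an unavoidable pole for some pair $(X,\omega)$ with $X$ projective and with trivial Galois action on $H^*(X)$.
\end{theorem}

The construction runs as follows. Let $S$ be a variety with a gauge form and an automorphism $\sigma$ of order $p$ which preserves it. Let $F$ be an elliptic curve with good reduction and a point $P$ of order $p$ which reduces to the origin. The automorphism $(\sigma,t_P)$ of $S\times F$, where $t_P$ is translation by $P$, acts freely. Dividing by it therefore creates no new $\ell$-adic cohomology. It does have fixed points in the special fibre, and these give wild quotient singularities. If $\sigma$ is sufficiently close to the identity near its fixed points, the singularities dominate the motivic integrals. The resulting rate of growth is a fraction which depends on the fixed scheme of $\sigma$ and on the valuation of $P$. We compute this rate exactly by estimating differents of divisorial valuations, so no resolution of singularities is required. Finally, we remove the fundamental group by a dihedral version of the Kummer construction.

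\medskip
\noindent\textbf{Remark.} (i) Our examples depend on wild ramification in the geometry of $X$. They do not decide the monodromy property for projective varieties in residue characteristic zero.

(ii) Several ingredients have well-known precedents. Making an action free by adding a translation goes back to Igusa \cite{I}, and our Kummer construction is a variant of that of Borcea and Voisin \cite{B}, \cite{V}. The bad singularities of wild quotients, and their relation to volumes of twisted forms, are the subject of the wild McKay correspondence \cite{Y}, \cite{WY}. The invariant which we compute is a version of the minimal weight of \cite{KS} and \cite{MN}. Our use of the different is an elementary counterpart of Temkin's theory \cite{T}.

\section{Preliminaries}

\subsection{Smooth valuations and the largest pole}

Let $L$ be the function field of a smooth, geometrically connected $K$-variety of dimension $n$. All valuations considered below extend $v_K$.

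\begin{definition}
A valuation $v$ on $L$ is \emph{smooth} if its value group is $\Z$ and its residue field has transcendence degree $n$ over $k$.
\end{definition}

By lifting a separating transcendence basis of the residue field, one sees that the valuation ring $\Og_v$ is then essentially \'etale over $\Og_K[t_1,\dots,t_n]$. Hence a non-zero form $\omega\in\Omega^n_{L/K}$ has an order $\ord_v\omega\in\Z$ with respect to the lattice $\Omega^n_{\Og_v/\Og_K}$. We put
$$\mu(L,\omega):=\inf\{\ord_v\omega : v\text{ smooth}\},$$
and we write $\mu(X,\omega)$ if $L=K(X)$. If $K'/K$ is a finite extension, then $\mu(LK',\omega)$ is defined using the normalized valuation of $K'$. A smooth valuation on $L$ induces one on $LK'$, and in this process the order of $\omega$ is multiplied by $[K':K]$.

\begin{lemma}\label{basic}
(i) If $X$ is smooth and proper and $\omega$ is a gauge form, then $\mu(X,\omega)=\min_C\ord_C\omega$, where $C$ runs through the components of the special fibre of any weak N\'eron model.

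(ii) Let $L'/L$ be a finite separable extension of function fields as above. If $w$ is smooth on $L'$, then its restriction $v$ is smooth and $\ord_v\omega\leq\ord_w\omega$.

(iii) Suppose in addition that $p\nmid[L':L]$. Let $s\in\Q$ and $C\geq0$. If $\mu(L'K',\omega)\geq-s[K':K]-C$ for all finite extensions $K'/K$, then the same inequalities hold with $L$ in place of $L'$.
\end{lemma}

\begin{proof}
For (i), the weak N\'eron property (\cite{BLR}, 3.5, Proposition 3) shows that $\Spec\Og_v$ maps to the weak N\'eron model for every smooth $v$. Regular forms pull back to regular forms, so $\ord_v\omega\geq\ord_C\omega$ for some $C$. Conversely, each $C$ defines a smooth valuation. Part (ii) follows from the definition and the same remark about regular forms.

For (iii), let $v$ be smooth on $LK'$. The local degrees of its extensions to $L'K'$ add up to $[L':L]$, so one of them is prime to $p$. That extension is tame, of ramification index $j$, say. By Abhyankar's lemma it becomes unramified over $K'(j)$. We obtain a smooth valuation on $L'K'(j)$ at which $\omega$ has order $j\ord_v\omega$. Hence $j\ord_v\omega\geq-sj[K':K]-C$.
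\end{proof}

\begin{lemma}\label{pole}
Let $X$ be smooth and proper with gauge form $\omega$, let $s_0\in\Q$, and let $d_0$ be prime to $p$. Suppose that
$$\mu(X_{K(d)},\omega)=-s_0d+O(1)$$
as $d$ runs through the multiples of $d_0$ which are prime to $p$. Then $s_0$ is an unavoidable pole of $Z_{X,\omega}$.
\end{lemma}

\begin{proof}
The Poincar\'e polynomial is a ring homomorphism $\mathcal M_k\to\Z[u^{\pm1}]$. It sends $\LL$ to $u^2$, and it sends a variety of dimension $n$ to a polynomial of degree $2n$ with positive leading coefficient (\cite{N}, Section 8). Let $P_d$ be the image of the coefficient of $T^d$ in $Z_{X,\omega}$. By Lemma \ref{basic}(i),
$$\deg P_d=2\dim X-2\mu(X_{K(d)},\omega).$$
Suppose that (\ref{rational}) holds. Choose $N$ divisible by $pd_0$ and by all exponents $b$ which occur in the denominators. Partial fractions give, for $j\gg0$,
$$P_{d_0+Nj}=\sum_{s\in\mathcal S}Q_s(j)\,u^{2sNj},\qquad Q_s\in\Q(u)[j].$$
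If $Q_s\neq0$, the degree of $Q_s(j)$ in $u$ is independent of $j$ for $j\gg0$. Thus $\deg P_{d_0+Nj}=2s_1Nj+O(1)$, where $s_1$ is the largest element of $\mathcal S$ with $Q_{s_1}\neq0$. It follows that $s_0=s_1$.
\end{proof}

\noindent\textbf{Remark.} This proof only uses Poincar\'e polynomials. Our results therefore also hold for the equivariant Grothendieck ring, and for the modified ring in which universally homeomorphic varieties are identified.

\subsection{Differents}

Let $L'/L$ be a finite separable extension of function fields as above. Let $v$ be a smooth valuation on $L$, and let $w$ be an extension of $v$ to $L'$, which need not be smooth. We normalize lengths of $\Og_w$-modules so that $\Og_w/(g)$ has length $w(g)$, and we put
$$\diff(w/v):=\operatorname{length}\Omega_{\Og_w/\Og_v}.$$
The first exact sequence of differentials shows that $\diff$ is subadditive in towers.

The forms $\dd h_1\wedge\dots\wedge\dd h_n$ with $h_i\in\Og_w$ span a free $\Og_w$-submodule of rank one in $\Omega^n_{L'/K}$. If a form $\varphi$ is $g$ times a generator of this module, we put $\wt_w\varphi:=w(g)$. This number does not change if $\Og_w$ is replaced by an \'etale extension.

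\begin{lemma}\label{weight}
(i) For $f_1,\dots,f_n\in L'$ we have $\wt_w(\dd f_1\wedge\dots\wedge\dd f_n)\geq\sum_iw(f_i)-n$.

(ii) For non-zero $\omega\in\Omega^n_{L/K}$ we have $\ord_v\omega\geq\wt_w\omega-\diff(w/v)$. If $w$ is smooth, then $\ord_v\omega=\ord_w\omega-\diff(w/v)$.
\end{lemma}

\begin{proof}
For (i), write $f_i=\pi^{\lfloor w(f_i)\rfloor}h_i$ with $h_i\in\Og_w$. For (ii), let $M$ be the image of $\Omega_{\Og_w/\Og_K}$ in $\Omega_{L'/K}$. It contains the lattice $M_0=\Omega_{\Og_v/\Og_K}\otimes\Og_w$, and $\wt_w\omega-\ord_v\omega$ is the length of $M/M_0$. This module is a quotient of $\Omega_{\Og_w/\Og_v}$. If $w$ is smooth, then $\Omega_{\Og_w/\Og_K}$ is torsion-free, so the two modules coincide.
\end{proof}

\begin{lemma}\label{cyclic}
Suppose that $L'/L$ is cyclic of degree $p$ with generator $\sigma$, and write $\diff(w/v)=(p-1)i$.

(i) If $i>0$, then $\sigma$ preserves $\Og_w$ and acts trivially on its residue field. In this case
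$$i\leq w(\sigma h-h)\quad\text{for }h\in\Og_w,\qquad i\leq w(\sigma f-f)-w(f)+1\quad\text{for }f\in L'^\times.$$

(ii) If $w$ is smooth, and $\sigma$ preserves $\Og_w$ and acts trivially on $\Og_w/(\pi^j)$, then $\ord_v\omega\leq\ord_w\omega-(p-1)j$.
\end{lemma}

\begin{proof}
If $\sigma$ does not preserve $w$, then $v$ splits completely and $i=0$. Otherwise $\Og_w$ is free of rank $p$ over $\Og_v$. Since $p$ is prime, either the ramification index or the residue degree equals $p$. Hence $\Og_w=\Og_v[\vartheta]$, where $\vartheta$ is a uniformizer in the first case and lifts a generator of the residue extension in the second. It follows that $\diff(w/v)=\sum_{a=1}^{p-1}w(\sigma^a\vartheta-\vartheta)$. All terms of this sum are equal, so
$$i=w(\sigma\vartheta-\vartheta)=\min_{h\in\Og_w}w(\sigma h-h).$$
This gives (i), if we take $h=f/\pi^{\lfloor w(f)\rfloor}$ for the second inequality. Together with Lemma \ref{weight}(ii), it gives (ii).
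\end{proof}

We also need some notation for points of an elliptic curve $\mathscr F$ over $\Og_K$. For $Q\in\mathscr F(\Og_w)$, let $\nu(Q)$ be the valuation of the pull-back of the zero section along $Q$. Thus $\nu(Q)=w(z(Q))$ if $Q$ lies in the formal group and $z$ is a formal parameter, and $\nu(Q)=0$ otherwise. If $P\in\mathscr F(\Og_K)$ has $\nu(P)=c>0$, then $t_P$ is the identity modulo $\pi^c$. Moreover, for every local \'etale coordinate $h$ on $\mathscr F$,
\begin{equation}\label{translation}
t_P^*h-h=\pi^c\cdot(\text{unit}).
\end{equation}

\subsection{Critical points of sections}

This subsection will only be used in Sections \ref{oddsection} and \ref{anysection}. Let $B$ be a form on $\PP^n_k$ whose degree is positive and divisible by $p$. Let $Z\subseteq\PP^n_k$ be a smooth locally closed subvariety of dimension at least $2$. A local trivialization of $\Og(1)$ turns $B|_Z$ into a function, which is well defined up to the $p$-th power of a unit. Therefore its critical points, and the ranks of its Hessians at those points, are well defined (compare \cite{Ko}).

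We call $B$ \emph{general on $Z$} if the Hessian has rank at least $2$ at every critical point. This holds on a dense open set of forms $B$. Indeed, the forms surject onto the $2$-jets at each point of $Z$, and the excluded jets have codimension greater than $\dim Z$.

\begin{lemma}\label{hessian}
Let $\mathscr U$ be a smooth $\Og_K$-scheme with \'etale coordinates $y_1,\dots,y_l,t_1,\dots,t_q$. Let $B\in\Og(\mathscr U)$ and $\Phi\in\Og_K[\eta,y]$. Suppose that the hypersurface $\Phi=B$ in $\mathbf A^1\times\mathscr U$ is generically smooth over $K$, and put
$$\varrho=\Res\frac{\dd\eta\wedge\dd y\wedge\dd t}{\Phi-B}.$$
Let $w$ be a valuation on its function field whose centre specializes to a closed point $\xi$ of the special fibre. Assume that at $\xi$ either some $\partial B/\partial t_i$ is non-zero, or the matrix $(\partial^2B/\partial t_i\partial t_j)$ has rank at least $2$. Then
$$\varrho=g^{-1}\,\dd\eta\wedge\dd y\wedge\dd h_2\wedge\dots\wedge\dd h_q$$
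for some $g,h_2,\dots,h_q\in\Og_w$ with $\sum_jw(h_j)\geq w(g)$.
\end{lemma}

\begin{proof}
Subscripts on $B$ will denote derivatives with respect to the $t_i$. If $B_1$, say, is a unit at $\xi$, take $g=\pm B_1$ and $h_j=t_j$.

Otherwise, a linear change of the $t_i$ makes $B_{11}B_{22}-B_{12}^2$ a unit at $\xi$. This is also possible for $p=2$, where the Hessian is alternating. For $j=1,2$ we have
$$\dd\eta\wedge\dd y\wedge\dd B_j\wedge\dd t_3\wedge\dots\wedge\dd t_q=\pm g_j\varrho,\qquad g_j:=B_1B_{j2}-B_2B_{j1}.$$
The ideals $(g_1,g_2)$ and $(B_1,B_2)$ agree at $\xi$. Choose $j$ such that $w(g_j)$ is minimal. Then $w(g_j)\leq w(B_j)$, so we may take $g=\pm g_j$, $h_2=B_j$, and $h_a=t_a$ for $a\geq3$.
\end{proof}

\noindent\textbf{Convention.} In the estimates below, $K'/K$ is an arbitrary finite extension, of degree $d$ and with uniformizer $\pi'$. We apply the preceding lemmas over $K'$, so valuations are normalized by $w(\pi')=1$. The symbol $O(1)$ denotes a quantity which is bounded independently of $K'$ and of the valuations.

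\section{A dihedral Kummer construction}\label{kummersection}

In this section $K$ has characteristic zero. Let $G=\langle\sigma,\iota\rangle$ be the dihedral group of order $2p$, with $\sigma^p=\iota^2=(\iota\sigma)^2=1$. For $p=2$ it is the Klein four-group. We call the elements outside $\langle\sigma\rangle$ \emph{reflections}.

Let $G$ act on a Calabi--Yau variety $S$ of dimension at least $2$. Assume that the fixed locus of every reflection is a non-empty smooth divisor. Reflections then act on a gauge form $\omega_S$ by $-1$, so $\sigma$ preserves $\omega_S$. Let $F$ be an elliptic curve with gauge form $\omega_F$ and a point $P\in F(K)$ of order $p$. We let $\sigma$ act on $F$ by $t_P$ and $\iota$ by $-1$.

The group $\langle\sigma\rangle$ acts freely on $S\times F$. Hence the fixed loci of the reflections on $S\times F$ are pairwise disjoint. Their union $D$ is smooth of codimension $2$, and we define
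$$X:=\mathrm{Bl}_D(S\times F)/G.$$

\begin{proposition}\label{kummer}
The variety $X$ is a Calabi--Yau variety, and $\omega=\omega_S\wedge\omega_F$ descends to a gauge form on it. The Galois representation $H^*(X)$ is contained in $H^*(S\times F)\oplus H^{*-2}(D)(-1)$.
\end{proposition}

\begin{proof}
The quotient $(S\times F)/G$ has transversal $A_1$-singularities along the image of $D$ and is smooth elsewhere, and $X$ is its crepant resolution. So $X$ is smooth and projective, and the invariant form $\omega$ gives a gauge form on $X$. The regular forms on $S\times F$ are spanned by $1$, $\omega_F$, $\omega_S$ and $\omega$, of which only $1$ and $\omega$ are invariant. The statement about cohomology follows from the blow-up formula.

To compute the fundamental group we may work over $\C$. Then $(S\times F)/G=(S\times\C)/\Gamma$, where $\Gamma$ consists of all lifts of elements of $G$. The lifts of reflections form the complement of a subgroup of index two, so they generate $\Gamma$. Each of them acts on $\C$ as $z\mapsto b-z$ for some $b$, and therefore has a fixed point on $S\times\C$. The quotient of a simply connected manifold by a properly discontinuous group generated by elements with fixed points is simply connected \cite{A}. Resolving the $A_1$-singularities does not change the fundamental group.
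\end{proof}

Since $k$ is algebraically closed and $\ell\neq p$, the Galois action on $\Q_\ell(1)$ is trivial. We may therefore ignore Tate twists.

\section{A Calabi--Yau threefold in residue characteristic two}

In this section $K$ has mixed characteristic $(0,2)$ and contains $\sqrt{-1}$, and $e=v_K(2)$.

\subsection{The construction}

Let $\mathscr E$ be the elliptic curve $y^2+y=x^3$ over $\Og_K$. Its special fibre is supersingular, and it has the automorphism $\rho(x,y)=(\zeta_3x,y)$. Let $\mathscr F$ be the canonical lift of an ordinary elliptic curve over $k$, so that $\mathscr F[2^\infty]\cong\boldsymbol\mu_{2^\infty}\times\Q_2/\Z_2$ \cite{Ka}. We write $E$ and $F$ for the generic fibres. All points of $F[4]$ are rational over $K$. Let $P\in F(K)$ be the non-trivial point of $\boldsymbol\mu_2$. It satisfies $\nu(P)=e$.

Put $\mathscr V=\mathscr E\times\mathscr E\times\mathscr F$, with generic fibre $V$, and let $\omega$ generate $\Omega^3_{\mathscr V/\Og_K}$. The form $\omega$ is preserved by the automorphisms
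\begin{align*}
\gamma(Q,Q',U)&=(\rho Q,\ \rho^{-1}Q',\ U),\\
\sigma(Q,Q',U)&=(-Q,\ -Q',\ U+P),\\
\iota(Q,Q',U)&=(Q',\ Q,\ -U).
\end{align*}
The group $G=\langle\sigma,\iota\rangle$ is a Klein four-group. It normalizes $\langle\gamma\rangle$, so it has index three in $\widetilde G=\langle\gamma,\sigma,\iota\rangle$.

The surface $(E\times E)/\langle\gamma\rangle$ has nine $A_2$-singularities, and its minimal resolution $S$ is a K3 surface \cite{Kat}. The group $G$ acts on $S$. The involutions $\iota$ and $\iota\sigma$ act on the $2$-form of $S$ by $-1$ and have fixed points, so their fixed loci are non-empty smooth curves. Section \ref{kummersection} therefore gives a Calabi--Yau threefold $X$ with gauge form $\omega$ and function field $K(V)^{\widetilde G}$.

\begin{proposition}\label{trivial}
The group $\Gal(\overline K/K)$ acts trivially on $H^*(X)$.
\end{proposition}

\begin{proof}
The action on $H^*(V)$ is trivial because $V$ has good reduction. The nine fixed points of $\gamma$ on $E\times E$ are $3$-torsion points, so they are rational. The two eigendirections of $\gamma$ at each of them are rational as well. Hence the eighteen exceptional curves on $S$ are defined over $K$, and the action on $H^*(S\times F)$ is trivial.

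A geometric component of $D$ has the form $C\times\{u\}$, where $u\in F[4]$ and $C\subset S$ is a curve fixed by a reflection. If $C$ is not exceptional, it is the image of the fixed locus on $E\times E$ of some $\iota\sigma^a\gamma^b$. That locus is the graph of a $K$-automorphism of $E$. Thus each component of $D$ is defined over $K$ and is either of genus zero or dominated by $E$. The claim now follows from Proposition \ref{kummer}.
\end{proof}

\subsection{The order of the gauge form}

\begin{proposition}\label{upper2}
We have $\mu(X_{K'},\omega)\leq-ed/3+2$.
\end{proposition}

\begin{proof}
Let $z=-x/y$ be the usual formal parameter on $\mathscr E$. At the origin, $1/y$ is $z^3$ times a unit. Since $-(x,y)=(x,-1-y)$, we have
\begin{equation}\label{minus}
\frac{[-1]^*z}{z}-1=-\frac{2+1/y}{1+1/y}.
\end{equation}
Let $z,z'$ be these parameters on the first two factors of $\mathscr V$, and put $s=\lceil ed/3\rceil$. Adjoining $z/\pi'^s$ and $z'/\pi'^s$ to the structure sheaf near $0\times0\times\mathscr F$ gives a smooth $\Og_{K'}$-scheme. Its special fibre defines a smooth valuation $w$ with $\ord_w\omega=2s$.

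By (\ref{minus}) and (\ref{translation}), $\sigma$ acts trivially on $\Og_w/(\pi'^{ed})$. Lemma \ref{cyclic}(ii) shows that $\omega$ has order at most $2s-ed$ at the restriction of $w$ to $K'(V)^\sigma$. By Lemma \ref{basic}(ii), the same bound holds at the restriction to $K'(X)$.
\end{proof}

The converse inequality requires more care, because the quotient by $\iota$ is also wild.

\begin{proposition}\label{lower2}
We have $\mu(X_{K'},\omega)\geq-ed/3-5$.
\end{proposition}

\begin{proof}
The field $K(V)^G$ has degree three over $K(X)$. By Lemma \ref{basic}(iii), it suffices to bound $\ord_v\omega$ for a smooth valuation $v$ on $K'(V)^G$. Choose an extension $w$ of $v$ to $K'(V)$, and let $w_1$ be its restriction to $K'(V)^\sigma$. Put $i=\diff(w/w_1)$ and $i_1=\diff(w_1/v)$. The definition of $\diff$ and the proof of Lemma \ref{cyclic}(i) do not use smoothness, so they apply to both steps. By Lemma \ref{weight}(ii),
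\begin{equation}\label{start}
\ord_v\omega\geq\wt_w\omega-i-i_1.
\end{equation}
The generic point of $V$ extends to a point $(Q,Q',U)\in\mathscr V(\Og_w)$. Put
\begin{align*}
s&=\min\{\nu(Q),\nu(Q')\},\\
t&=\max\{\nu(Q-Q'),\nu(Q+Q')\},\\
r&=\max\{\nu(U-u): u\in F(K),\ 2u\in\{0,P\}\}.
\end{align*}
Note that $t\geq s$. We shall prove four inequalities.

\smallskip
\emph{(a) $\wt_w\omega\geq s+t+r-3$.} Choose the sign and the point $u$ for which the two maxima are attained. The map $(Q,Q',U)\mapsto(Q,Q\pm Q',U-u)$ is an automorphism of the scheme $\mathscr V$. On each factor choose an \'etale coordinate at the reduction of the corresponding point, and take a formal parameter if that reduction is the origin. Now apply Lemma \ref{weight}(i).

\smallskip
\emph{(b) $i\leq\min\{3s,ed\}+1$.} We may assume that $i>0$. Then $i\leq ed$ by (\ref{translation}) and Lemma \ref{cyclic}(i). Moreover, $Q$ and $-Q$ have the same reduction. As $\mathscr E_k$ is supersingular, $Q$ lies in the formal group, and the same holds for $Q'$. Suppose that $3s<ed$. Let $f$ be whichever of $z(Q)$ and $z(Q')$ has valuation $s$. Then $w(\sigma f/f-1)=3s$ by (\ref{minus}), so $i\leq3s+1$.

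\smallskip
\emph{(c) $i_1\leq2(t-s)+1$.} We may assume that $i_1>0$. The functions $x(Q)$ and $x(Q')$ are fixed by $\sigma$ and exchanged by $\iota$, so they have the same reduction in $\PP^1$. Put $\xi=x$ if this reduction is finite, in which case $s=0$, and put $\xi=1/x$ otherwise. In both cases $w(\xi(Q))\geq2s$.

The preimage of the diagonal under $x\times x\colon\mathscr E\times\mathscr E\to\PP^1\times\PP^1$ is the sum of the diagonal and the antidiagonal. Hence
$$w(\xi(Q)-\xi(Q'))=\nu(Q-Q')+\nu(Q+Q')\leq2t.$$
Apply Lemma \ref{cyclic}(i) with $f=\xi(Q)$.

\smallskip
\emph{(d) $i_1\leq2r+1$.} Again assume that $i_1>0$. Let $\mathscr F'=\mathscr F/\boldsymbol\mu_2$, and let $U'\in\mathscr F'(\Og_{w_1})$ be the image of $U$. Since $\iota U'=-U'$, the reduction of $U'$ is a $2$-torsion point. The curve $\mathscr F'_k$ is ordinary, and the divisor $\mathscr F'[2]$ is a sum of four sections. So exactly two of these sections, say $u_1$ and $u_2$, pass through the reduction of $U'$.

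Let $f$ be the value of a formal parameter at $U'-u_1$. Then
$$w(\iota f-f)=\nu(2U')=\nu(U'-u_1)+\nu(U'-u_2),$$
and Lemma \ref{cyclic}(i) gives $i_1\leq\nu(U'-u_2)+1$. The preimage of $u_2$ in $\mathscr F$ is a sum of two sections $u$ with $2u\in\{0,P\}$. Hence $\nu(U'-u_2)\leq2r$.

\smallskip
Averaging (c) and (d) gives $i_1\leq t-s+r+1$. Substituting this, (a) and (b) into (\ref{start}), we obtain
$$\ord_v\omega\geq2s-\min\{3s,ed\}-5\geq-ed/3-5.\qedhere$$
\end{proof}

\begin{theorem}\label{threefold}
The Calabi--Yau threefold $X$ has trivial Galois action on $H^*(X)$, and $\mu(X_{K'},\omega)=-ed/3+O(1)$. The number $e/3$ is an unavoidable pole of $Z_{X,\omega}$.
\end{theorem}

\begin{proof}
Combine Propositions \ref{trivial}, \ref{upper2} and \ref{lower2} with Lemma \ref{pole}.
\end{proof}

For example, over $K=W(k)[1/2](\sqrt{-1})$ the pole is $2/3$, while the only monodromy eigenvalue is $1$.

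\section{Calabi--Yau varieties in odd residue characteristic}\label{oddsection}

Let $p$ be odd, let $m\geq3$ be prime to $p$, and put $n=pm-1$. Let $K_0=W(k)[1/p](\zeta)$, where $\zeta$ is a primitive $p$-th root of unity.

\subsection{The construction}

Put $\kappa=(\zeta+\zeta^{-1})/2$ and $\lambda=(\zeta-\zeta^{-1})/2$. Then $\kappa^2-\lambda^2=1$ and $\kappa\equiv1\bmod\lambda^2$. The dihedral group $G$ of order $2p$ acts on $\Og_{K_0}[\eta,a]$ by
$$\sigma(\eta)=\kappa\eta+a,\qquad\sigma(a)=\kappa a+\lambda^2\eta,\qquad\iota(\eta)=\eta,\qquad\iota(a)=-a.$$
Indeed, $\sigma$ multiplies $\lambda\eta\pm a$ by $\zeta^{\pm1}$, and $\iota$ exchanges these two linear forms. The polynomials $a^2-\lambda^2\eta^2$ and $\prod_{j=0}^{p-1}\sigma^j(\eta)$ are invariant. As the second one is even in $a$, we may write it as $\Phi(\eta,a^2-\lambda^2\eta^2)$, where
$$\Phi(\eta,A)\equiv\eta^p-A^{(p-1)/2}\eta\mod\lambda.$$

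On $\PP^n$, consider the forms
$$A_0=x_0^{2m}+\dots+x_m^{2m},\qquad A_1=x_{m+1}^{2m}+\dots+x_n^{2m},\qquad A=A_0+\lambda^2A_1.$$
For a form $B$ of degree $pm$ over $\Og_{K_0}$, let $\mathscr S$ be the subscheme of the total space of $\Og_{\PP^n}(m)^{\oplus2}$ given by
\begin{equation}\label{equations}
a^2-\lambda^2\eta^2=A,\qquad\Phi(\eta,A)=B.
\end{equation}
It is finite and flat of degree $2p$ over $\PP^n$, and $G$ acts on it. Let $S$ be its generic fibre.

Let $\Lambda\subset\PP^n_k$ be the linear space $x_0=\dots=x_m=0$, which has dimension $(p-1)m-2\geq3$. We choose $B$ such that $S$ is smooth and such that the reduction of $B$ is general on each of the three smooth varieties
$$\{A_0=0\}\setminus\Lambda,\qquad\Lambda,\qquad\Lambda\cap\{A_1=0\}.$$
Such a form exists. The first equation in (\ref{equations}) defines a smooth variety over $K_0$, so $S$ is smooth for general $B$ by Bertini's theorem. Moreover, the forms with a prescribed reduction are Zariski dense.

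By adjunction, the canonical bundle of $S$ is $\Og(pm-n-1)=\Og$. A gauge form is
\begin{equation}\label{gauge}
\omega_S=\frac{\varrho}{2a},\qquad\varrho=\Res\frac{\dd\eta\wedge\Omega}{\Phi(\eta,A)-B},
\end{equation}
where $\Omega$ is the standard generator of $\Omega^n_{\PP^n}(n+1)$. The direct image of $\Og_S$ on $\PP^n$ is a sum of line bundles. Hence $h^0(S,\Omega^i)=h^i(S,\Og)=0$ for $0<i<n$.

The equations (\ref{equations}) also define an affine cone, which is an isolated complete intersection singularity of dimension $n+1$. Over $\C$ its link is simply connected \cite{H}, and this link is a circle bundle over $S$. So $S$ is a Calabi--Yau variety. All reflections are conjugate to $\iota$, whose fixed locus is the divisor $S^\iota=\{a=0\}$. This divisor is smooth, being a fixed locus in characteristic zero.

Now let $K$ be any finite extension of $K_0$ such that $v_K(\lambda)\geq m+1$ and such that $\Gal(\overline K/K)$ acts unipotently on $H^*(S)$ and $H^*(S^\iota)$. By Grothendieck's monodromy theorem (\cite{SGA}, Expos\'e I), this holds as soon as $K$ contains a certain finite extension of $K_0$. It is essential that the elliptic curve be chosen only after $K$ has been fixed.

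\begin{lemma}
There is an elliptic curve $\mathscr F$ over $\Og_K$ with a point $P\in\mathscr F(\Og_K)$ of order $p$ such that $\nu(P)=1$.
\end{lemma}

\begin{proof}
Consider the universal deformation over $W(k)[\![\tau]\!]$ of a supersingular elliptic curve. Its Hasse invariant has a simple zero (\cite{KM}, Theorem 12.4.3). Multiplication by $p$ in its formal group therefore has the form
$$[p](z)=pzf_1+\tau z^pf_2+z^{p^2}f_3,\qquad f_j\in W(k)[\![\tau,z]\!],$$
where $f_2$ is a unit. Since $v_K(p)\geq p$, the series $[p](\pi)/\pi^p$ lies in $\Og_K[\![\tau]\!]$, and its reduction has a simple zero at $\tau=0$. By Hensel's lemma it has a zero in $\pi\Og_K$. Specialize $\tau$ to this zero, and let $P$ be the point with $z(P)=\pi$.
\end{proof}

Let $X$ be the Calabi--Yau variety of dimension $pm$ which Section \ref{kummersection} associates with $S_K$, $F=\mathscr F_K$ and $P$. We take $\omega=\omega_S\wedge\omega_F$, where $\omega_F$ generates $\Omega^1_{\mathscr F/\Og_K}$.

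\subsection{The order of the gauge form}

\begin{theorem}\label{odd}
The group $\Gal(\overline K/K)$ acts unipotently on $H^*(X)$, and
$$\mu(X_{K'},\omega)=-\Big(p-1-\frac1m\Big)d+O(1).$$
The number $p-1-1/m$ is an unavoidable pole of $Z_{X,\omega}$.
\end{theorem}

\begin{proof}
The curve $F$ has good reduction, and $F[2]$ is constant because $p$ is odd. So $D$ is a disjoint union of copies of $S^\iota_K$, and the first claim follows from Proposition \ref{kummer}. The last claim follows from the second by Lemma \ref{pole}. By Lemma \ref{basic}(ii) and (iii), it suffices to prove the second claim with $K(X)$ replaced by its quadratic extension $K(S\times F)^\sigma$.

\smallskip
\emph{The upper bound.} Put $s=\lceil d/m\rceil$, so that $d\leq ms<v_{K'}(\lambda)$. On the chart $x_n=1$, substitute $x_j=\pi'^s\xi_j$ for $0\leq j\leq m$, and $a=\pi'^{ms}a'$. After dividing the first equation of (\ref{equations}) by $\pi'^{2ms}$, we obtain a model of an open subset of $S$ with special fibre
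$$\{a'^2=\xi_0^{2m}+\dots+\xi_m^{2m}\}\times\{\eta^p=B|_\Lambda\}.$$
This fibre is generically smooth, since $B$ is general on $\Lambda$. Its product with $\mathscr F_k$ therefore defines a smooth valuation $w$ on $K'(S\times F)$. By (\ref{gauge}),
$$\ord_w\omega=(m+1)s-ms=s.$$
We have $\sigma(\eta)=\kappa\eta+\pi'^{ms}a'$ and $\sigma(a')=\kappa a'+\lambda^2\pi'^{-ms}\eta$. Together with (\ref{translation}), this shows that $\sigma$ acts trivially on $\Og_w/(\pi'^d)$. Lemma \ref{cyclic}(ii) gives the upper bound $s-(p-1)d$.

\smallskip
\emph{The lower bound.} Let $v$ be a smooth valuation on $K'(S\times F)^\sigma$. Let $w$ extend it to $K'(S\times F)$, and write $\diff(w/v)=(p-1)i$. Choose a closed point $x\in\PP^n_k$ to which the centre of $w$ specializes. We trivialize $\Og(1)$ near $x$, so that $a$, $\eta$ and the $x_j$ become elements of $\Og_w$.

If $i>0$, then Lemma \ref{cyclic}(i) and (\ref{translation}) give $i\leq d$. The same lemma gives $i\leq w((\kappa-1)\eta+a)$. Since $w(\kappa-1)>d$, we have in all cases
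\begin{equation}\label{ibound}
i\leq\min\{d,w(a)\}.
\end{equation}
We claim that
\begin{equation}\label{claim}
\wt_w(\varrho\wedge\omega_F)\geq\Big(1+\frac1m\Big)w(a)-O(1).
\end{equation}
Granting this, (\ref{gauge}) gives $\wt_w\omega\geq w(a)/m-O(1)$. By Lemma \ref{weight}(ii) and (\ref{ibound}), we then obtain the required bound
$$\ord_v\omega\geq\frac im-(p-1)i-O(1)\geq-\Big(p-1-\frac1m\Big)d-O(1).$$

It remains to prove (\ref{claim}). The form $\omega_F$ is a unit times the differential of an element of $\Og_w$. We distinguish three cases.

If $A_0(x)\neq0$, then $\mathscr S\to\PP^n$ is \'etale over $x$ and $w(a)=0$. The claim is then clear.

Suppose that $A_0(x)=0$ and $x\notin\Lambda$. Then $y=A$ is part of a system of \'etale coordinates at $x$, and Lemma \ref{hessian} applies because $B$ is general on $\{A_0=0\}\setminus\Lambda$. We have $\dd\eta\wedge\dd y=\dd\eta\wedge\dd(a^2)$. Lemma \ref{weight}(i) therefore bounds the left-hand side of (\ref{claim}) from below by $2w(a)-O(1)$.

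Finally, suppose that $x\in\Lambda$. If $A_1(x)\neq0$, we pass to an \'etale neighbourhood and rescale the trivialization so that $A_1=1$, and we put $y=(x_0,\dots,x_m)$. If $A_1(x)=0$, we put $y=(x_0,\dots,x_m,A_1)$. In both cases $y$ is part of a system of \'etale coordinates, $A$ is a polynomial in $y$, and $B$ is general on $\{y=0\}$. So Lemma \ref{hessian} applies. Let $r$ be the least of $w(x_0),\dots,w(x_m)$, say $r=w(x_0)$. Lemma \ref{weight}(i) gives
\begin{equation}\label{first}
\wt_w(\varrho\wedge\omega_F)\geq(m+1)r-O(1).
\end{equation}
On the other hand, $a^2=A_0+\lambda^2(A_1+\eta^2)$. Replacing $\dd x_0$ by $\dd(a^2)$ therefore multiplies $\dd\eta\wedge\dd y$ by $2mx_0^{2m-1}$. Since $2m$ is a unit, the same lemma gives
\begin{equation}\label{second}
\wt_w(\varrho\wedge\omega_F)\geq2w(a)+mr-(2m-1)r-O(1).
\end{equation}
Add $m-1$ times (\ref{first}) to $m+1$ times (\ref{second}). The terms involving $r$ cancel, and division by $2m$ yields (\ref{claim}).
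\end{proof}

\section{Arbitrary ground fields, and semistable reduction}\label{anysection}

We now allow $K$ to have mixed or equal characteristic, and $p$ to be any prime.

\begin{theorem}\label{any}
Suppose that $1+x+\dots+x^{p-1}$ has a root $\zeta$ in $K$, which is automatic in equal characteristic. Let $s_0\in\Q$. There is a smooth, projective, geometrically connected $K$-variety $X$ with a gauge form $\omega$ such that $\Gal(\overline K/K)$ acts trivially on $H^*(X)$ and
$$\mu(X_{K'},\omega)=-s_0d+O(1).$$
In particular, $s_0$ is an unavoidable pole of $Z_{X,\omega}$.
\end{theorem}

\begin{proof}
We first choose an elliptic curve $\mathscr F$ over $\Og_K$ with a point $P$ of order $p$ such that $c:=\nu(P)$ satisfies $0<c\leq v_K(\zeta-1)$. In mixed characteristic, take a canonical lift and a generator of its subgroup $\boldsymbol\mu_p$. In equal characteristic we have $\zeta=1$. There we take a generically ordinary deformation of a supersingular curve, and pass to a finite extension over which it has a point of order $p$. This extension is isomorphic to $K$ as a discretely valued field, so we obtain a curve over $\Og_K$.

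Let $m\geq4$ be an integer, not necessarily prime to $p$, and put $n=m(p-1)-1$. The substitution $\sigma_0(\eta)=\zeta\eta+x_0^m$ has order $p$, and
$$\Psi(\eta,x_0):=\prod_{j=0}^{p-1}\sigma_0^j(\eta)\equiv\eta^p-x_0^{m(p-1)}\eta\mod\pi.$$
Choose a form $B$ of degree $pm$ on $\PP^n_{\Og_K}$ whose reduction is general on the hyperplane $\{x_0=0\}$. We also require that no critical point of this reduction on $\PP^n_k$ lie on the hyperplane. This holds for general $B$, because having a critical point at a given point imposes $n$ conditions.

Let $\mathscr Y$ be the hypersurface $\Psi=B$ in the total space of $\Og_{\PP^n}(m)$. It is smooth and projective over $\Og_K$, with geometrically connected fibres. The form $\varrho=\Res\,\dd\eta\wedge\Omega/(\Psi-B)$ generates its relative canonical bundle, and $\sigma_0^*\varrho=\zeta\varrho$.

Let $V$ be the generic fibre of $\mathscr Y\times\mathscr Y\times\mathscr F$. The automorphism $\sigma=(\sigma_0,\sigma_0^{-1},t_P)$ acts freely on $V$ and preserves $\omega=\varrho\wedge\varrho'\wedge\omega_F$. Here primes refer to the second factor. The quotient $X=V/\langle\sigma\rangle$ is smooth and projective with gauge form $\omega$. The Galois action on $H^*(X)\subseteq H^*(V)$ is trivial, because $V$ has good reduction. We claim that
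\begin{equation}\label{last}
\mu(X_{K'},\omega)=-c\Big(p-1-\frac2m\Big)d+O(1).
\end{equation}

For the upper bound, put $s=\lceil cd/m\rceil$. The divisor $x_0=0$ on $\mathscr Y_k$ is generically smooth. Adjoining $x_0/\pi'^s$ and $x_0'/\pi'^s$ therefore gives a smooth valuation $w$ on $K'(V)$ with $\ord_w\omega=2s$. The automorphism $\sigma$ acts trivially on $\Og_w/(\pi'^{cd})$, so Lemma \ref{cyclic}(ii) gives the bound $2s-(p-1)cd$.

For the lower bound, let $v$ be smooth on $K'(X)$, let $w$ extend it to $K'(V)$, and write $\diff(w/v)=(p-1)i$. As before, trivialize $\Og(1)$ near closed points to which the centres of $w$ on the two factors specialize. We apply Lemma \ref{cyclic}(i) to $\eta$, to $\eta'$ and to a coordinate on $\mathscr F$. Since $w(\zeta-1)\geq cd$, this gives
$$i\leq\min\{cd,\ m\,w(x_0),\ m\,w(x_0')\}.$$
Next we apply Lemma \ref{hessian}, with $y=x_0$, to each copy of $\mathscr Y$ on which the chosen point lies over $\{x_0=0\}$. On any other copy $x_0$ is a unit, and we use arbitrary \'etale coordinates. Lemma \ref{weight}(i) gives $\wt_w\omega\geq w(x_0)+w(x_0')-O(1)$. Hence
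$$\ord_v\omega\geq\frac{2i}m-(p-1)i-O(1)\geq-c\Big(p-1-\frac2m\Big)d-O(1),$$
which proves (\ref{last}).

Given $N\geq2$, take $m=2cN$. Then (\ref{last}) proves the theorem for $s_0=c(p-1)-1/N$. A product of weak N\'eron models is a weak N\'eron model, so $\mu$ is additive in products. Multiplying $\omega$ by a power of $\pi$ changes $s_0$ by an arbitrary integer. Taking powers of $X$, we therefore obtain every $s_0\in\frac1N\Z$.
\end{proof}

\begin{corollary}\label{every}
Over every field $K$ as in the introduction, there is a tamely ramified smooth projective variety with trivial canonical bundle which does not have the monodromy property.
\end{corollary}

\begin{proof}
The extension $K_1=K(\zeta)$ is Galois, and its degree $d_0$ divides $p-1$. Let $(X_1,\omega_1)$ be the pair over $K_1$ which Theorem \ref{any} provides for $s_0=1/p$. Let $X$ be the Weil restriction of $X_1$ to $K$.

Over $K_1$, the variety $X$ is the product of the $d_0$ conjugates of $X_1$. Hence $X$ is tamely ramified, and its monodromy eigenvalues have orders dividing $d_0$. It also has a gauge form $\omega$, which over $K_1$ is the product of the conjugates of $\omega_1$ and a constant $b\in K_1^\times$. For $d$ prime to $p$ and divisible by $d_0$, we obtain
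$$\mu(X_{K(d)},\omega)=-\Big(\frac1p-\frac{v_{K_1}(b)}{d_0}\Big)d+O(1).$$
By Lemma \ref{pole}, there is an unavoidable pole whose order in $\Q/\Z$ is divisible by $p$. This order does not divide $d_0$.
\end{proof}

For an Abelian variety, the Galois action on $\ell$-adic cohomology determines the extensions over which the reduction is semiabelian. In our examples, by contrast, the cohomology does not even bound the tame part of the degree of an extension over which there is a semistable model.

\begin{corollary}
Let $(X,\omega)$ be one of the pairs in Theorems \ref{threefold}, \ref{odd} and \ref{any}, and let $s_0$ be the pole found there. If $X$ has a proper semistable model over a finite extension $K'$ of $K$, then $s_0[K':K]$ is an integer. In particular, if $3\nmid e$, the threefold of Theorem \ref{main1} has no semistable model over any extension of degree prime to $3$.
\end{corollary}

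\begin{proof}
Put $\mu'=\mu(X_{K'},\omega)$. The smooth locus of a semistable model is a weak N\'eron model, so $\pi'^{-\mu'}\omega$ is a global section of the relative dualizing sheaf. \'Etale locally, this sheaf is generated by a wedge product of forms $\dd f/f$. Such a product has non-negative order at every smooth valuation, over every finite extension $K''$ of $K'$. Hence $\mu(X_{K''},\omega)=[K'':K']\mu'$. Letting $[K'':K']$ tend to infinity, we find that $s_0[K':K]=-\mu'\in\Z$.
\end{proof}

\end{document}
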